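# Fair Influence Maximization in Undirected Networks: Optimal Guarantees for Any Number of Groups

Claude

*Autonomous unpublished manuscript*

## Abstract

Fair influence maximization asks for $k$ seeds that serve every group in a social network. Known constant-factor algorithms need far fewer groups than seeds, and on directed networks a guarantee for $m$ groups can cost a factor $\ln m$ in the budget. We show that this dependence on $m$ disappears on undirected networks, and we determine the best possible guarantee. Suppose that $k$ seeds can reach a $\tau$ fraction of every group. For any $\alpha>1$, we find in polynomial time at most $\alpha k$ seeds that reach a fraction $\frac{\alpha\tau-1}{\alpha-1}-\epsilon$ of every group, however numerous or overlapping the groups are. Improving on this curve is NP-hard for every $\alpha$ and $\tau$. When each individual is a separate group, no extra seeds are needed: we find $k$ seeds that reach every person with probability at least $\tau^2/8-\epsilon$, which is optimal up to the constant. Both algorithms are local searches on the expected number of distinct clusters that the seeds touch. Their analysis rests on two new counting inequalities for percolation.

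## 1 Introduction

Public health programs often spread information by training a few members of a community and relying on word of mouth. Choosing these $k$ *seeds* so as to reach as many people as possible is the influence maximization problem [Kempe et al., 2003]. A seed set that is good on average can miss a minority entirely. Tsang et al. [2019] therefore proposed to guarantee a level of influence to each of $m$ groups, and Fish et al. [2019] proposed to guarantee it to each individual.

The algorithms available for this task treat the groups' utilities as arbitrary submodular functions. They approach the ratio $1-1/e$ when $m$ is much smaller than $k$, and for large $m$ the submodular problem is inapproximable. Yet large $m$ is a natural case: a few intersecting demographic attributes produce more groups than a typical program has seeds. We ask what can be promised to every group in this regime. We answer the question for undirected networks, the usual model of friendship and personal contact.

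**Our Contributions:** Our *first contribution* is an algorithm whose guarantee does not depend on the number of groups. For $\alpha>1$, let

$$
g_\alpha(\tau)=\max\Big\{0,\ \frac{\alpha\tau-1}{\alpha-1}\Big\}.
$$

Suppose that some set of $k$ seeds, or even a lottery over such sets, reaches a $\tau_i$ fraction of each group $i$. We compute one set of fewer than $\alpha k$ seeds that reaches a $g_\alpha(\tau_i)-\epsilon$ fraction of each group (Theorem 3.3). For example, with twice the budget, the unreached share of each group at most doubles. With $k/\epsilon$ seeds, every target is met to within $O(\epsilon)$. The result follows from a rounding theorem that holds for each node separately (Theorem 3.2).

Our *second contribution* concerns individual fairness with the original budget. If $k$ seeds can reach every node with probability $\tau$, we find $k$ seeds that reach every node with probability at least $\varphi(\tau)-\epsilon$ (Theorem 3.5), where

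$$
\varphi(\tau)=\max\big\{\tau^2/8,\ 1-2\sqrt{1-\tau}\big\}.
$$

To our knowledge, this is the first guarantee for the maximin access problem of Fish et al. that is independent of both the budget and the size of the network.

Our *third contribution* is to show that these guarantees are optimal. Beating $g_\alpha(\tau)$ is NP-hard for every $\alpha$ and $\tau$, even with disjoint groups and any fixed propagation probability (Theorem 4.1). The same curve is the exact worst-case gap between lotteries and fixed seed sets (Theorem 4.2). For individuals, beating $6\tau^2$ is NP-hard (Theorem 4.3).

**Related Work:** Tsang et al. [2019] reduce group fairness to multiobjective submodular maximization, building on Chekuri et al. [2010] and Udwani [2018]. Spaeh and Miyauchi [2025] obtain the ratio $1-1/e-\epsilon$ when $k=\Omega(\epsilon^{-3}m\log m)$, and Rui et al. [2025] give a fast algorithm with ratio about $(1-1/e)/m$ when $k>m$. For unrestricted $m$, known algorithms enlarge the budget by a logarithmic factor [Krause et al., 2008; He and Kempe, 2016] or return a lottery [Becker et al., 2021]. A lottery is fair on average, but each set it draws may exclude some group.

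Fish et al. [2019] prove hardness of individual maximin fairness on directed graphs and study heuristics. Ceccarello et al. [2017] give a quadratic guarantee for the probability of connecting each node to a *single* center. For our objective, that result yields only $\Omega(\tau^2/k^2)$. Khanna and Lucier [2014] use undirectedness to show that greedy selection slightly beats $1-1/e$ for total influence.

Our algorithms are modeled on two ideas from metric clustering: filtering [Lin and Vitter, 1992] and the pigeonhole argument for $k$-center [Gonzalez, 1985]. The triangle inequality is not enough here, because a node may be reached reliably by many seeds together while being far from each one. We replace it with the correlation inequality of van den Berg et al. [2006] and a consequence of it due to Kozma and Nitzan [2024]. For individuals we also use the gluing inequality conjectured by Kozma and Nitzan, which was proved in recent work on critical percolation [Bou-Rabee and Leder, 2026; OpenAI, 2026; Blanc-Renaudie, 2026; Gouéré, 2026].

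## 2 Model

The network is an undirected graph $G=(V,E)$ with $n$ nodes, any of which may be seeded. The budget is an integer $k\ge1$. We write $A+v$ and $A-v$ for adding and removing a node.

**Influence:** We use the independent cascade model. Each edge $e$ has a probability $p_e\in[0,1]$, the same in both directions. A cascade tests each edge at most once, so it has the following standard description. Declare each edge *live* independently with probability $p_e$. The *cluster* $K_v$ is the set of nodes joined to $v$ by live paths, including $v$ itself. A seed set $A$ activates $v$ exactly when $K_v$ meets $A$, an event that we write as $v\leftrightarrow A$. The **miss probability** of $v$ is

$$
q_v(A)=\Pr[v\nleftrightarrow A].
$$

**Fairness:** The groups $C_1,\dots,C_m$ are nonempty subsets of $V$ and may overlap. Group $i$ receives

$$
u_i(A)=1-\frac1{|C_i|}\sum_{v\in C_i}q_v(A),
$$

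the expected fraction of its members that are activated. Tsang et al. [2019] consider two criteria. **Maximin fairness** maximizes $\min_i u_i(A)$, and we write $\tau^*$ for its optimum over sets of at most $k$ seeds. **Diversity constraints** prescribe a target $\tau_i$ for each group and maximize total influence subject to $u_i(A)\ge\tau_i$. Their targets express what a group could achieve alone with its share of the budget. We allow any given targets. **Individual fairness** is maximin fairness with one group per node.

**Fractional seedings:** A fractional seeding is a vector $x\in[0,1]^V$ with $x(V)\le k$, where $x(K)=\sum_{s\in K}x_s$. Define

$$
q_v(x)=\mathbb E\big[\max\{0,\,1-x(K_v)\}\big].
$$

This function is convex, and it equals $q_v(A)$ when $x$ is the indicator vector of $A$. A **lottery** is a random seed set $S$ with $\mathbb E|S|\le k$. Its marginals $x_s=\Pr[s\in S]$ form a fractional seeding, and Jensen's inequality gives

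$$
q_v(x)\le \mathbb E_S\,q_v(S).\tag{1}
$$

**Dispersion:** Let $N(A)$ be the expected number of distinct clusters that meet $A$. Adding $v$ contributes a new cluster exactly when $v\nleftrightarrow A$, so

$$
N(A+v)-N(A)=q_v(A).\tag{2}
$$

**Estimates:** Our algorithms draw one collection of independent live-edge graphs and use the empirical averages $\hat q$ and $\hat N$. These satisfy (2) exactly. The sample is **$\gamma$-accurate** if $|\hat q_v(x)-q_v(x)|\le\gamma$ for all $v$ and all $x\in[0,1]^V$. Polynomially many samples make this hold with high probability (Appendix A).

## 3 Optimization

By (2), the miss probabilities of all nodes are the marginal values of the single function $N$. A poorly served node is therefore a profitable addition for $N$, and a local optimum of $N$ has no such node. The difficulty is to compare such a local optimum with the best fair solution. This section gives the algorithms and the two inequalities that make the comparison. Complete proofs are in the appendix.

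**Arbitrary groups:** The first inequality bounds the size of a set whose members are served much better by $x$ than by one another.

**Lemma 3.1 (Packing).** *Let $T\subseteq V$ satisfy $q_t(T-t)>0$ for all $t\in T$. For every $x\in[0,1]^V$,*

$$
|T|\ \le\ x(V)+\sum_{t\in T}\frac{q_t(x)}{q_t(T-t)}.
$$

The idea is to look at each $t$ conditioned on its being cut off from the rest of $T$. If the ratio for $t$ is small, its cluster still holds nearly one unit of $x$ on average under this conditioning. The conditioning is different for each $t$ and may have tiny probability. Nevertheless, in an undirected graph no unit of $x$ is counted more than once.

Fix $\alpha>1$ and let $\beta=\alpha/(\alpha-1)$, so that $1/\alpha+1/\beta=1$. Algorithm 1 gives each node a tolerance of about $\beta$ times its fractional miss probability. It seeds nodes whose tolerance is exceeded, and it drops seeds that the other seeds already serve.

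> **Algorithm 1: Round$(x,\beta,\gamma)$**
>
> 1. Set $r_v=\beta\hat q_v(x)+(\beta+1)\gamma$ for each $v$, and set $A=\emptyset$.
> 2. While one of the following steps applies, perform it:
>    - if $v\notin A$ and $\hat q_v(A)>r_v+\gamma$, add $v$ to $A$;
>    - if $a\in A$ and $\hat q_a(A-a)\le r_a$, remove $a$ from $A$.
> 3. Return $A$.

**Theorem 3.2.** *Let $x$ be a fractional seeding and let $\gamma=\epsilon/(5\beta)$. In time polynomial in $n$, $\beta$, $1/\epsilon$ and $\log(1/\delta)$, Algorithm 1 returns a set $A$ that, with probability at least $1-\delta$, satisfies*

$$
|A|<\alpha k\qquad\text{and}\qquad q_v(A)\le\beta\,q_v(x)+\epsilon\quad\text{for every }v\in V.
$$

Independent rounding of $x$ gives each node a guarantee only on average over the chosen set, and the union bound over groups then costs a factor $\log m$. In Theorem 3.2, one set works for all nodes, and hence for all $2^n$ possible groups.

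It remains to choose $x$. Given targets $\tau_i$, we find a fractional seeding with

$$
\frac1{|C_i|}\sum_{v\in C_i}\hat q_v(x)\le 1-\tau_i+\gamma\qquad(i=1,\dots,m).\tag{3}
$$

This is a linear program, with one auxiliary variable for each node in each sample. We then round its solution with Algorithm 1.

**Theorem 3.3.** *Suppose some lottery $S$ satisfies $\mathbb E\,u_i(S)\ge\tau_i$ for all $i$. In time polynomial in $n$, $m$, $\beta$, $1/\epsilon$ and $\log(1/\delta)$, one can find a set $A$ that, with probability at least $1-\delta$, satisfies*

$$
|A|<\alpha k\qquad\text{and}\qquad u_i(A)\ge g_\alpha(\tau_i)-\epsilon\quad\text{for every }i.
$$

*For maximin fairness, one obtains $\min_i u_i(A)\ge g_\alpha(\tau^*)-\epsilon$ without knowing $\tau^*$. For diversity constraints, one can also ensure total influence at least $(g_\alpha(\tau_0)-\epsilon)n$, where $\tau_0n$ is the largest expected total influence of a lottery that meets the targets.*

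Since $g_\alpha(\tau)\ge\tau-1/\alpha$, a constant factor in the budget buys any fixed additive accuracy. At the other end, $(1+\eta)k$ seeds keep each group's unreached share within a factor $1+1/\eta$ of its target, up to the additive $\epsilon$. The choice $\eta=1/k$ gives $|A|\le k$.

**Individuals:** For individual fairness we keep the budget fixed and simply spread the seeds out.

> **Algorithm 2: Disperse$(k,\gamma)$**
>
> 1. Let $A$ be any set of $\min\{k,n\}$ nodes.
> 2. While some $a\in A$ and $v\notin A$ satisfy $\hat N(A+v-a)>\hat N(A)+\gamma$, replace $a$ by $v$.
> 3. Return $A$.

If $k+1$ points of a metric space are each close to one of $k$ centers, then two of the points are close to each other. Our second inequality is a version of this principle for cascades. It allows each node to depend on many seeds at once, and its bound does not deteriorate as $k$ grows.

**Lemma 3.4 (Pigeonhole).** *Let $S,T\subseteq V$ with $|T|>|S|\ge1$. If $\Pr[t\leftrightarrow S]\ge\tau$ for every $t\in T$, then $\Pr[t\leftrightarrow T-t]\ge\varphi(\tau)$ for some $t\in T$.*

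Take $S$ to be an optimal solution and $T=A+v$. The lemma says that some member of $T$ is well served by the others. If $v$ is poorly served, that member is a seed, and exchanging it for $v$ increases the dispersion.

**Theorem 3.5.** *Let $\tau^*$ be the optimum for individual fairness and let $\gamma=\epsilon/3$. In time polynomial in $n$, $1/\epsilon$ and $\log(1/\delta)$, Algorithm 2 returns a set $A$ of at most $k$ seeds that, with probability at least $1-\delta$, satisfies*

$$
\Pr[v\leftrightarrow A]\ge\varphi(\tau^*)-\epsilon\qquad\text{for every }v\in V.
$$

The same lower bound then holds for the reached fraction of every group, although the algorithm uses no demographic information.

## 4 Price of Fairness

Tsang et al. [2019] measure the price of fairness in lost total influence. Here we measure it by the seeds needed to secure a given level of fairness, and we show that Theorem 3.3 pays the least possible price.

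**Theorem 4.1.** *Fix $\alpha>1$, $\tau\in(0,1)$, $\epsilon>0$ and $p\in(0,1]$. For undirected networks with disjoint groups and $p_e=p$ on all edges, it is NP-hard to distinguish between the following cases:*

1. *some set $S$ of at most $k$ seeds has $\min_i u_i(S)\ge\tau$;*
2. *every set $A$ of at most $\alpha k$ seeds has $\min_i u_i(A)\le g_\alpha(\tau)+\epsilon$.*

*Proof.* We use the following theorem of Guruswami and Lee [2018]. For all integers $Q,b\ge2$ and every $\xi>0$, it is NP-hard to distinguish between two kinds of $Qb$-uniform hypergraphs:

- (Yes) the vertices can be colored with $b$ colors so that each color appears at least $Q-1$ times in each hyperedge;
- (No) every set containing at least a $\xi$ fraction of the vertices contains a hyperedge.

Since $g_\alpha(\tau)<\tau$, we can choose a rational $\sigma$ with $g_\alpha(\tau)<\sigma<\min\{\tau,\,g_\alpha(\tau)+\epsilon\}$. The inequality $\sigma(\alpha-1)>\alpha\tau-1$ rearranges to $\frac{\tau-\sigma}{1-\sigma}<\frac1\alpha$. Choose positive integers $a<b$ with

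$$
\frac{\tau-\sigma}{1-\sigma}<\frac ab<\frac1\alpha .
$$

Then choose $Q$ large and $\zeta>0$ small so that

$$
(1-\zeta)\Big(\sigma+(1-\sigma)\frac ab\Big(1-\frac1Q\Big)\Big)\ge\tau,\tag{4}
$$

and let $\xi=(1-\alpha a/b)/2$.

Let $H$ be a $d$-uniform hypergraph with $\nu$ vertices, where $d=Qb$. We may assume that $\nu\ge2\alpha/\xi$. The network is a disjoint union of cliques, one for each vertex of $H$ and one *hub* clique. Each hyperedge $f$ contributes a group $C_f$ of $\Lambda$ new nodes. Of these, $\sigma\Lambda$ lie in the hub, and $(1-\sigma)\Lambda/d$ lie in the clique of each vertex of $f$. We choose the constant $\Lambda$ so that these numbers are integers and the live subgraph of each nonempty clique is connected with probability at least $1-\zeta$. This is possible because $p>0$ is fixed. The budget is $k=\lceil a\nu/b\rceil+1$.

Placing one seed in the hub and one in each nonempty clique indexed by a vertex set $U$ gives

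$$
u_f\ge(1-\zeta)\Big(\sigma+(1-\sigma)\frac{|f\cap U|}{d}\Big).\tag{5}
$$

In the Yes case, let $U$ be the union of the $a$ smallest color classes. Then $|U|\le k-1$ and $|f\cap U|\ge a(Q-1)$ for every $f$. By (4) and (5), every group receives at least $\tau$.

In the No case, note that $\alpha k\le\alpha a\nu/b+2\alpha\le(1-\xi)\nu$. Any set of at most $\alpha k$ seeds therefore leaves the cliques of at least $\xi\nu$ vertices unseeded. These vertices contain a hyperedge $f$. Only the hub members of $C_f$ can be reached, so $u_f\le\sigma$. ∎

The same curve is a barrier regardless of running time when the benchmark is a lottery.

**Theorem 4.2.** *For all $\alpha,\tau,\epsilon,p$ as above, there is an instance in which a lottery gives every group at least $\tau$ in expectation, while every set of at most $\alpha k$ seeds gives some group at most $g_\alpha(\tau)+\epsilon$.*

*Proof.* Use the same construction with $d=1$, taking all $\nu$ singletons as hyperedges. Let $U$ be a uniformly random set of $k-1$ vertices. Each vertex lies in $U$ with probability at least $a/b$, so (4) and (5) give the first claim. Since $\alpha k<\nu$, any fixed seed set misses the clique of some vertex, and the corresponding group receives at most $\sigma$. ∎

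For individuals, the quadratic loss is necessary. The reduction is an undirected variant of the one in Fish et al. [2019].

**Theorem 4.3.** *For every fixed rational $\tau\in(0,1/6)$, it is NP-hard to distinguish $\tau^*\ge\tau$ from $\tau^*\le6\tau^2$ for individual fairness on undirected networks.*

*Proof.* Dominating Set is NP-hard on graphs of maximum degree three [Garey and Johnson, 1979]. Set $p_e=\tau$ on all edges. A dominating set of size at most $k$ reaches every node with probability at least $\tau$. If none exists, every set of at most $k$ seeds is at distance at least two from some node $v$. Then $v$ is reached only if one of the at most six two-edge paths starting at $v$ is live. ∎

Finally, Theorem 3.3 cannot extend to directed networks unless $\mathrm{NP}\subseteq\mathrm{BPP}$. In the standard reduction from Set Cover, each set points to its elements with probability one, and each element is a group. Any seed set with positive maximin value yields a cover of no greater size. Securing a positive value with $(1-\epsilon)k\ln m$ seeds is therefore NP-hard [Dinur and Steurer, 2014].

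## 5 Conclusions

On undirected networks, the guarantees available for fair influence maximization do not depend on the number of groups. Unless $\mathrm{NP}\subseteq\mathrm{BPP}$, the best polynomial-time guarantee for groups with $\alpha k$ seeds is $g_\alpha(\tau^*)$, and the best guarantee for individuals with $k$ seeds is $\Theta((\tau^*)^2)$. Both statements hold up to an additive error that can be made inverse polynomial. We leave open the exact curve for individuals, including whether a miss probability of $O(1-\tau^*)$ is attainable with $k$ seeds. We have not optimized the running times or tested the algorithms on field data.

# Appendix

## A Sampling and correlation inequalities

**Sampling.** Both $q_v$ and $\hat q_v$ are 1-Lipschitz in the $\ell_1$ norm. Take a grid in $[0,1]^V$ with mesh at most $\gamma/(3n)$. Accuracy $\gamma/3$ at all grid points then implies accuracy $\gamma$ everywhere. By Hoeffding's inequality and a union bound, a sample of

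$$
O\big(\gamma^{-2}(n\log(2n/\gamma)+\log(1/\delta))\big)
$$

graphs is $\gamma$-accurate with probability at least $1-\delta$. The proofs below assume this event.

We use three known inequalities. A function of a node set is *increasing* if it is nondecreasing under inclusion.

**Harris' inequality** [Harris, 1960]. Two events that are both decreasing in the set of live edges are nonnegatively correlated. An increasing event and a decreasing event are nonpositively correlated.

**The BHK inequality** [van den Berg et al., 2006]. Let $t$ be a node and $Y$ a node set such that $D=\{t\nleftrightarrow Y\}$ has positive probability. If $F$ and $F'$ are both increasing or both decreasing, then

$$
\mathbb E[F(K_t)F'(K_t)\mid D]\ \ge\ \mathbb E[F(K_t)\mid D]\;\mathbb E[F'(K_t)\mid D].
$$

**The gluing inequality** (Conjecture 1 of Kozma and Nitzan [2024], now a theorem; see Appendix D). For every node $o$ and all nonempty $R,B\subseteq V$,

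$$
\Pr[o\leftrightarrow B]\ \ge\ \Pr[o\leftrightarrow R]\cdot\min_{w\in R}\Pr[w\leftrightarrow B].
$$

For a set $T$ and a node $t\in T$, let $D_t=\{t\nleftrightarrow T-t\}$. When all these events have positive probability, define

$$
h_t(s)=\Pr[s\in K_t\mid D_t]\qquad(s\in V).
$$

The next lemma is a variant of Lemma 2 of Kozma and Nitzan [2024], and the proof follows theirs.

**Lemma A.1.** *For every $B\subseteq T$ and $s\in V$, we have $\sum_{t\in B}h_t(s)\le\Pr[s\leftrightarrow B]$. In particular, $\sum_{t\in T}h_t(s)\le1$.*

*Proof.* Let $D=\bigcap_{t\in T}D_t$, which has positive probability by Harris' inequality. Fix $t$. Let $\psi(Z)$ be the probability that no two nodes of $T-t$ are joined by a live path avoiding $Z$. This function is increasing in $Z$.

The event $K_t=Z$ depends only on the edges touching $Z$. Hence $\Pr[D\mid K_t=Z]=\psi(Z)$ for every possible cluster $Z$ disjoint from $T-t$. By the BHK inequality,

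$$
\Pr[s\in K_t,\ D\mid D_t]=\mathbb E\big[\mathbf 1\{s\in K_t\}\,\psi(K_t)\mid D_t\big]\ge h_t(s)\Pr[D\mid D_t].
$$

Thus $h_t(s)\le\Pr[s\in K_t\mid D]$. On $D$, the events $s\in K_t$ for different $t$ are disjoint. Therefore

$$
\sum_{t\in B}h_t(s)\le\Pr[s\leftrightarrow B\mid D]\le\Pr[s\leftrightarrow B],
$$

where the last step is Harris' inequality. ∎

## B Analysis for arbitrary groups

*Proof of Lemma 3.1.* For each $t\in T$,

$$
q_t(x)\ \ge\ \mathbb E\big[(1-x(K_t))\mathbf 1_{D_t}\big]\ =\ q_t(T-t)\Big(1-\sum_{s\in V}x_s\,h_t(s)\Big).
$$

Divide by $q_t(T-t)$, sum over $t$, and apply Lemma A.1:

$$
\sum_{t\in T}\frac{q_t(x)}{q_t(T-t)}\ \ge\ |T|-\sum_{s\in V}x_s\sum_{t\in T}h_t(s)\ \ge\ |T|-x(V).\qquad∎
$$

*Proof of Theorem 3.2.* We first bound the number of steps. The potential

$$
\Phi(A)=\hat N(A)-\sum_{a\in A}r_a
$$

starts at $0$ and never exceeds $n$. By (2), each addition raises it by more than $\gamma$, and no removal lowers it. There are thus at most $n/\gamma$ additions and at most as many removals.

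Let $A$ be the final set. No addition applies, and $\hat q_v(A)=0$ for $v\in A$. So every node satisfies

$$
q_v(A)\le r_v+2\gamma=\beta\hat q_v(x)+(\beta+3)\gamma.\tag{6}
$$

The right side is at most $\beta q_v(x)+(2\beta+3)\gamma\le\beta q_v(x)+\epsilon$.

No removal applies either, so every $a\in A$ satisfies

$$
q_a(A-a)>r_a-\gamma=\beta\big(\hat q_a(x)+\gamma\big)\ge\beta q_a(x)\ge0.
$$

If $A$ is nonempty, Lemma 3.1 gives $|A|<k+|A|/\beta$, which is $|A|<\alpha k$. If $A$ is empty, the bound is immediate. ∎

*Proof of Theorem 3.3.* Let $\gamma=\epsilon/(5\beta)$. By (1) and the accuracy of the sample, the marginals of the lottery satisfy (3). The linear program therefore has a solution $x$. Run Algorithm 1 on $x$ with the same sample. Accuracy holds for all $x$ at once, so the preceding proof applies and $|A|<\alpha k$. Averaging (6) over $C_i$ and using (3) gives

$$
1-u_i(A)\le\beta(1-\tau_i)+(2\beta+3)\gamma\le\beta(1-\tau_i)+\epsilon.
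$$

Since $1-\beta(1-\tau)=\frac{\alpha\tau-1}{\alpha-1}$ and $u_i(A)\ge0$, we obtain $u_i(A)\ge g_\alpha(\tau_i)-\epsilon$.

This bound holds for any targets that make (3) feasible, and (3) is linear in the targets. For maximin fairness, maximize a common target $\tau\le1$. The optimum is at least $\tau^*$. For diversity constraints, add $V$ as a further group and maximize its target over $[0,1]$. The optimum is at least $\tau_0$. Both claims follow because $g_\alpha$ is nondecreasing. ∎

## C Analysis for individuals

*Proof of Lemma 3.4.* We may assume $0<\tau<1$, since $\tau=0$ is trivial and $\tau=1$ follows by continuity of $\varphi$. Let

$$
\mu=\max_{t\in T}\Pr[t\leftrightarrow T-t].
$$

We may also assume $\mu<1$, so that every $h_t$ is defined. Fix $\theta\in(0,1)$, to be chosen later, and let $\kappa=\min\{1,2\theta\}$. For $t\in T$, let

$$
S_t=\{s\in S:\ \Pr[s\leftrightarrow T-t]<\theta\}
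$$

be the seeds that are poorly connected to the rest of $T$. Lemma A.1 gives

$$
\sum_{t'\in T-t}h_{t'}(s)<\theta\qquad\text{for all }s\in S_t.\tag{7}
$$

*Step 1: some $t$ depends little on $S_t$.* Let $t$ charge each $s\in S_t$ the amount $1$ if $h_t(s)\ge\theta$, and $h_t(s)/\kappa$ otherwise. We claim that each $s\in S$ is charged at most $1$ in total.

Suppose first that $h_t(s)\ge\theta$ for some $t$. By (7), $s$ then lies in no $S_{t'}$ with $t'\ne t$, so only $t$ can charge it. Suppose instead that $h_t(s)<\theta$ for all $t$. If $s$ is charged at all, then (7) gives $\sum_{t\in T}h_t(s)<2\theta$. This sum is also at most $1$ by Lemma A.1, so it is at most $\kappa$. This proves the claim.

The total charge is therefore at most $|S|<|T|$, and some $t$ charges less than $1$ in total. For this $t$,

$$
h_t(s)<\theta\ \text{ for all }s\in S_t,\qquad\text{and}\qquad\sum_{s\in S_t}h_t(s)<\kappa.\tag{8}
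$$

*Step 2: the other seeds connect $t$ to $T-t$.* Let $R=(T-t)\cup(S\setminus S_t)$. Every node of $R$ is connected to $T-t$ with probability at least $\theta$. The gluing inequality gives $\Pr[t\leftrightarrow R]\le\mu/\theta$.

The event $t\nleftrightarrow R$ is contained in $D_t$. This event and the events $s\notin K_t$ are all decreasing in $K_t$. Applying the BHK inequality once for each $s\in S_t$ gives

$$
\Pr[t\nleftrightarrow R\cup S_t\mid D_t]\ \ge\ \Pr[t\nleftrightarrow R\mid D_t]\cdot\Pi,\qquad\text{where }\ \Pi=\prod_{s\in S_t}\big(1-h_t(s)\big).
$$

Multiply by $\Pr[D_t]$ and use $S\subseteq R\cup S_t$ to obtain

$$
1-\tau\ \ge\ \Pr[t\nleftrightarrow S]\ \ge\ \Big(1-\frac\mu\theta\Big)\,\Pi.\tag{9}
$$

*Step 3: choosing $\theta$.* In both choices below, the desired bound is at most $\theta$, so we may assume $\mu<\theta$.

First take $\theta=\tau/4$. Then $\kappa=\tau/2$, and (8) gives $\Pi\ge1-\tau/2$. By (9), $1-\tau\ge1-\mu/\theta-\tau/2$. Hence $\mu\ge\theta\tau/2=\tau^2/8$.

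The bound $1-2\sqrt{1-\tau}$ is positive only when $\tau>3/4$. In that case take $\theta=1-\sqrt{1-\tau}>1/2$. The concave function $\sum_s\log(1-y_s)$ attains its minimum over the polytope

$$
\Big\{y:\ 0\le y_s\le\theta,\ \sum_s y_s\le1\Big\}
$$

at a vertex. Since $1/2<\theta<1$, a nonzero vertex has either one nonzero entry $\theta$, or two nonzero entries $\theta$ and $1-\theta$. So (8) gives $\Pi\ge\theta(1-\theta)$. Now (9) yields $(1-\theta)^2\ge(\theta-\mu)(1-\theta)$, and therefore

$$
\mu\ge2\theta-1=1-2\sqrt{1-\tau}.\qquad∎
$$

*Proof of Theorem 3.5.* Since $0\le\hat N(A)\le k$, the algorithm makes at most $k/\gamma$ exchanges. Let $A$ be its output. The claim is trivial for $v\in A$, so let $v\notin A$ and $T=A+v$. Then $|T|=k+1$. For every $t\in T$, identity (2) gives

$$
\hat N(T-t)+\hat q_t(T-t)=\hat N(T)=\hat N(A)+\hat q_v(A).
$$

Local optimality gives $\hat N(T-t)\le\hat N(A)+\gamma$. Hence $\hat q_v(A)\le\hat q_t(T-t)+\gamma$, and so

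$$
q_v(A)\le q_t(T-t)+3\gamma\qquad\text{for every }t\in T.
$$

Apply Lemma 3.4 with an optimal seed set $S$. It provides a $t$ with $q_t(T-t)\le1-\varphi(\tau^*)$, which completes the proof. ∎

## D The gluing inequality

Only Lemma 3.4 and Theorem 3.5 depend on this inequality. Because it is recent, we include a proof. The cone and resampling argument comes from the 2026 work cited in the introduction (see in particular OpenAI [2026] and Gouéré [2026]), and we claim no originality for it.

By continuity we may assume that all $p_e<1$. The case $o\in R$ is trivial, so write $R=\{v_1,\dots,v_{r-1}\}$, $v_r=o$ and $K_i=K_{v_i}$. Let $\mathcal E_i$ be the event $v_i\nleftrightarrow\{v_1,\dots,v_{i-1}\}$. Define $X_i\in\{0,1\}^r$ by letting its $j$th entry be $1$ exactly when $\mathcal E_i$ holds and $v_j\in K_i$. Then $\sum_iX_i$ is the all-ones vector.

The vector $\mathbb EX_i$ is zero in the coordinates before $i$ and positive in coordinate $i$. Let $\mathcal P_i$ be the closed cone of nonnegative combinations of $\mathbb EX_i,\dots,\mathbb EX_r$, and let $\mathcal P_{r+1}=\{0\}$.

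**Lemma D.1.** *For every $i$ and every increasing $F$,*

$$
\mathbb E[F(K_i)X_i]-\mathbb E[F(K_i)\mid\mathcal E_i]\;\mathbb EX_i\ \in\ \mathcal P_{i+1}.
$$

*In particular, $\mathbb E[F(K_i)X_i]\in\mathcal P_i$ if $F$ is also nonnegative.*

*Proof.* We use downward induction on $i$. Let $L=K_1\cup\dots\cup K_{i-1}$. For $Z\subseteq V$, let $K_i^Z$ and $L^Z$ be the corresponding sets after all edges touching $Z$ are deleted. Define

$$
\bar F(Z)=\mathbb E\,F(K_i^Z),\qquad (PF)(Z)=\mathbb E\,\bar F(L^Z).
$$

Then $\bar F$ is decreasing and $PF$ is increasing.

Let $\Delta=(F(K_i)-\bar F(L))\mathbf 1_{\mathcal E_i}$. Revealing a union of clusters leaves the edges that do not touch it independent, so $\mathbb E[\Delta\mid L]=0$. The vector $\sum_{j\ge i}X_j$ is determined by $L$. Therefore $\mathbb E[\Delta X_i]=-\sum_{j>i}\mathbb E[\Delta X_j]$. Conditioning on $K_i$ on the left and on $K_j$ on the right gives

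$$
\mathbb E\big[(F-PF)(K_i)\,X_i\big]=\sum_{j>i}\mathbb E\big[\Psi(K_j)X_j\big],\tag{10}
$$

where

$$
\Psi(Z)=\mathbb E\Big[\big(\bar F(L^Z)-F(K_i^Z)\big)\mathbf 1\{v_i\notin L^Z\}\Big].
$$

The event $L^Z=U$ depends only on the edges touching $U$, while $K_i^U$ depends only on the other edges. Hence

$$
\Psi(Z)=\mathbb E\Big[\big(F(K_i^{L^Z})-F(K_i^Z)\big)\mathbf 1\{v_i\notin L^Z\}\Big].
$$

If $v_i\notin L^Z$, then $K_i^Z$ avoids $L^Z$, so $K_i^Z\subseteq K_i^{L^Z}$. As $Z$ grows, $L^Z$ and $K_i^Z$ shrink while $K_i^{L^Z}$ grows. Thus $\Psi$ is nonnegative and increasing. By induction, the right side of (10) lies in $\mathcal P_{i+1}$. For $i=r$ it is an empty sum.

Apply this conclusion to $F,PF,\dots,P^{\ell-1}F$ and add the results. We get

$$
\mathbb E\big[(F-P^\ell F)(K_i)\,X_i\big]\in\mathcal P_{i+1}\qquad\text{for every }\ell.
$$

The values of $PF$ lie between $\min F$ and $\max F$. With probability $\pi=\prod_e(1-p_e)>0$ no edge is live, and then $L^Z$ does not depend on $Z$. So $P$ shrinks the difference between the maximum and minimum of a function by a factor $1-\pi$ or better. Hence $P^\ell F$ converges to a constant $c$, and

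$$
\mathbb E[F(K_i)X_i]-c\,\mathbb EX_i\in\mathcal P_{i+1}.
$$

Every vector of $\mathcal P_{i+1}$ has $i$th coordinate zero, which shows that $c=\mathbb E[F(K_i)\mid\mathcal E_i]$. ∎

*Proof of the gluing inequality.* By triangularity, there are $c_1,\dots,c_{r-1}$ such that the linear map $\lambda(z)=z_r-\sum_{j<r}c_jz_j$ vanishes on $\mathbb EX_1,\dots,\mathbb EX_{r-1}$. Also $\lambda(\mathbb EX_r)=\Pr[\mathcal E_r]>0$, so $\lambda\ge0$ on $\mathcal P_1$. By Lemma D.1,

$$
\mathbb E[F(K_i)\,\lambda(X_i)]\ge0\qquad\text{for all }i<r\text{ and all increasing }F.\tag{11}
$$

Taking $F(K)=-\mathbf 1\{|K|\le1\}$ gives $c_i\Pr[K_i=\{v_i\}]\ge0$, so $c_i\ge0$. Summing (11) over $i<r$ gives

$$
\mathbb E\big[F(K_o)\,\mathbf 1\{o\leftrightarrow R\}\big]\ \ge\ \sum_{j<r}c_j\,\mathbb E\,F(K_j).
$$

The choices $F\equiv1$ and $F\equiv-1$ show that $\sum_jc_j=\Pr[o\leftrightarrow R]$. The choice $F(K)=\mathbf 1\{K\cap B\ne\emptyset\}$ then gives

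$$
\Pr[o\leftrightarrow B]\ \ge\ \sum_{j<r}c_j\Pr[v_j\leftrightarrow B]\ \ge\ \Pr[o\leftrightarrow R]\cdot\min_{w\in R}\Pr[w\leftrightarrow B].\qquad∎
$$
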